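# ON THE WEAK SUPER REPLICATION PRICE: A PROOF BY MINIMIZATION

Claude

*Autonomous unpublished manuscript*

Biagini and Frittelli showed that the weak super replication price of a possibly unbounded claim is the supremum of its expectations under the separating measures of finite generalized entropy.

We prove this theorem by minimizing one explicit expected loss. Along a minimizing sequence the marginal losses converge, and their limit is, up to normalization, the density of the required pricing measure.

The proof uses only one-variable calculus and the monotone and dominated convergence theorems. It needs no separation theorem, dual space or compactness argument.

**1. Introduction.** The subject of this note is the main result of Biagini and Frittelli ([2], Theorem 5), namely the identity

$$
\inf\{x\in\mathbb R\mid f-x\in C_\Phi\}=\sup_{Q\in M_\Phi}E_Q[f]. \tag{1}
$$

Here $M_\Phi$ consists of the separating measures with finite $\Phi$-entropy. The cone $C_\Phi$ consists of the claims that are, for every $Q\in M_\Phi$, limits in $L^1(Q)$ of claims super-replicable at zero cost.

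In [2], identity (1) follows from the polarity between $C_\Phi$ and the cone generated by $M_\Phi$. That polarity rests on a description of $C_\Phi$ due to Frittelli and quoted as [2], Theorem 20. Oertel and Owen [5, 6] gave proofs under weaker hypotheses, and the introduction of [6] points to further variants. The shortest complete argument known to us is in [6]. Its core is a Hahn–Banach separation in $L^1(Q)$, followed by a check that the separating functional is a pricing measure of the right class.

We construct the pricing measure directly. Its density with respect to $Q$ is a normalized limit of values of a function that lies between two positive constants. It is therefore positive by construction, and the growth condition on $\Phi$ applies to it exactly as written.

Section 1.1 states the theorem, and Section 1.2 explains the idea and its sources. The whole proof is in Section 2. In Section 3 the polarity theorem of [2] is recovered as a corollary. Section 4 compares the proof with the earlier ones.

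1.1. *The setting and the theorem.* Let $X$ be an $\mathbb R^d$-valued semimartingale on $(\Omega,\mathcal F,(\mathcal F_t)_{t\in[0,T]},P)$. Let $K$ be the set of terminal gains $\int_0^T H_s\cdot dX_s$ of the predictable $X$-integrable strategies whose gain process is bounded below by a constant. Then $K$ is a convex cone containing $0$, and this is the only property of $K$ used in Section 2. The separating probabilities are

$$
M_1\triangleq\{Q\ll P\mid K\subseteq L^1(Q)\text{ and }E_Q[g]\le0\text{ for all }g\in K\}.
$$

We keep the standing hypothesis of [2].

ASSUMPTION. $\Phi:(0,+\infty)\to\mathbb R$ is convex, and each interval $[\lambda_0,\lambda_1]\subseteq(0,+\infty)$ admits constants $\alpha,\beta>0$ with

$$
\Phi^+(\lambda y)\le\alpha\Phi^+(y)+\beta(y+1)\qquad\text{for all }y>0,\ \lambda\in[\lambda_0,\lambda_1]. \tag{2}
$$

Put $\Phi(0)\triangleq\lim_{y\downarrow0}\Phi(y)$ and

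$$
M_\Phi\triangleq\Big\{Q\in M_1\ \Big|\ \Phi\Big(\frac{dQ}{dP}\Big)\in L^1(P)\Big\},\qquad L\triangleq\bigcap_{Q\in M_\Phi}L^1(Q).
$$

Since $\Phi$ dominates an affine function, only the integrability of $\Phi^+(dQ/dP)$ is at issue in the definition of $M_\Phi$. Let

$$
C_\Phi\triangleq\bigcap_{Q\in M_\Phi}\overline{K-L^1_+(Q)}^{\,Q}\subseteq L,
$$

where the bar denotes closure in the norm of $L^1(Q)$. With $\inf\varnothing=+\infty$, the classical and the weak super replication prices of $f\in L$ are

$$
\hat f\triangleq\inf\{x\in\mathbb R\mid f\le x+g\text{ for some }g\in K\},\qquad
\hat f_\Phi\triangleq\inf\{x\in\mathbb R\mid f-x\in C_\Phi\}.
$$

THEOREM 1. *If $M_\Phi\ne\varnothing$ and $f\in L$, then*

$$
\hat f_\Phi=\sup_{Q\in M_\Phi}E_Q[f]\le\hat f.
$$

Theorem 5 of [2] is this statement under two further hypotheses: $\Phi(0)<+\infty$, and some element of $M_\Phi$ is equivalent to $P$. It is known that both can be dropped (see [5]). Neither plays a role in our proof.

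1.2. *An auxiliary investor.* Suppose that the capital $x$ is not enough to hedge $f$ approximately under some $Q\in M_\Phi$. Consider an investor with beliefs $Q$ who can trade in the market and sell any positive quantity of $f$ at the unit price $x$. If this investor has an optimal position, the marginal utility at that position defines a separating measure under which $f$ is worth at least $x$. We are free to choose the investor's preferences, so we choose a marginal utility bounded above and away from zero. An optimal position need not exist, but the marginal utilities of nearly optimal positions converge, and this suffices.

These ideas have precedents. Rogers [8] constructed martingale measures in discrete time by maximizing utility. Rásonyi and Stettner [7] obtained bounds on their densities through the choice of the utility function. As a statement, Lemma 2 below is a version for cones of the gain–loss duality of Bernardo and Ledoit [1], which Biagini and Pınar [3] proved on general probability spaces by Fenchel duality. Convergence of the derivative of the logistic loss along minimizing sequences was shown, also by duality, by Telgarsky, Dudík and Schapire [9]. Our midpoint argument is the familiar one for projections in Hilbert space, used for relative entropy by Csiszár [4]. The contribution of this note is to combine these ideas into a short elementary proof of (1).

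**2. Abstract minimization.** The following lemma involves neither the market nor $\Phi$.

LEMMA 2. *Let $Q$ be a probability and $\varepsilon>0$. Let $D\subseteq L^1(Q)$ be nonempty and stable under sums and multiplication by positive constants. If $E_Q[h^++\varepsilon h]\ge0$ for all $h\in D$, then there is a random variable $\xi$ with values in $[\varepsilon,1+\varepsilon]$ such that $E_Q[\xi h]\ge0$ for all $h\in D$.*

PROOF. The function $\ell(t)\triangleq\log(1+e^t)+\varepsilon t$ satisfies

$$
\ell(t)\ge t^++\varepsilon t,\qquad\varepsilon\le\ell'\le1+\varepsilon,\qquad0\le\ell''\le1.
$$

Hence $J(h)\triangleq E_Q[\ell(h)]$ is finite and nonnegative on $D$. Choose $h_n\in D$ with $J(h_n)\le\inf_DJ+4^{-n}$, and set $\xi\triangleq\limsup_n\ell'(h_n)$.

For $a\le b$, integration by parts and $0\le\ell''\le1$ give

$$
\begin{aligned}
\ell(a)+\ell(b)-2\ell\Big(\frac{a+b}2\Big)
&=\int_a^b\min\{t-a,\,b-t\}\,\ell''(t)\,dt\\
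&\ge\int_a^b\min\{\ell'(t)-\ell'(a),\,\ell'(b)-\ell'(t)\}\,\ell''(t)\,dt
=\frac{(\ell'(b)-\ell'(a))^2}4.
\end{aligned}\tag{3}
$$

Since $(h_n+h_{n+1})/2\in D$, it follows that $E_Q[(\ell'(h_{n+1})-\ell'(h_n))^2]\le8\cdot4^{-n}$. Thus $\sum_nE_Q|\ell'(h_{n+1})-\ell'(h_n)|<\infty$, and $\ell'(h_n)\to\xi$ $Q$-a.s.

Now fix $h\in D$. Since $h_n+2^{-n}h\in D$ and $\ell$ is convex,

$$
-2^{-n}\le2^n\big(J(h_n+2^{-n}h)-J(h_n)\big)\le E_Q[\ell'(h_n+2^{-n}h)\,h]. \tag{4}
$$

As $\ell'$ is bounded and Lipschitz, the right-hand side tends to $E_Q[\xi h]$ by dominated convergence. □

2.1. *Proof of Theorem 1.* Put $s\triangleq\sup_{Q\in M_\Phi}E_Q[f]$. For $Q\in M_\Phi$, the expectation $E_Q$ is nonpositive on $K-L^1_+(Q)$ and hence on its closure, so $s\le\hat f_\Phi$. If $f-x\le g\in K$, then $f-x\in C_\Phi$, so $\hat f_\Phi\le\hat f$. To obtain $\hat f_\Phi\le s$, we show that $f-x\notin C_\Phi$ implies $x\le s$.

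If $f-x\notin C_\Phi$, then for some $Q\in M_\Phi$ the $L^1(Q)$-distance $\delta$ from $f-x$ to $K-L^1_+(Q)$ is positive. This cone contains $(f-x)\wedge g$ for every $g\in K$, so

$$
E_Q[(f-x-g)^+]\ge\delta\qquad\text{for all }g\in K.
$$

Choose $\varepsilon>0$ with $\delta+\varepsilon E_Q[f-x]\ge0$. Since $E_Q[g]\le0$ on $K$, Lemma 2 applies to

$$
D\triangleq\{\lambda(f-x-g)\mid\lambda>0,\ g\in K\}.
$$

Let $\xi$ be as in the lemma, and put $\zeta\triangleq\xi/E_Q[\xi]$ and $dR\triangleq\zeta\,dQ$. Then $L^1(R)=L^1(Q)$ and

$$
E_R[g]\le E_R[f]-x\qquad\text{for all }g\in K. \tag{5}
$$

Because $K$ is a cone, (5) forces $E_R[g]\le0$ on $K$, so $R\in M_1$. Write $q=dQ/dP$. The values of $\zeta$ lie in a compact subinterval of $(0,+\infty)$, so (2) gives

$$
\Phi^+(\zeta q)\le\alpha\Phi^+(q)+\beta(q+1)\qquad\text{on }\{q>0\},
$$

while $\Phi(\zeta q)=\Phi(q)$ on $\{q=0\}$. Hence $R\in M_\Phi$. Taking $g=0$ in (5) yields $x\le E_R[f]\le s$. □

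**3. The polarity as a consequence.** In [2] the price formula is deduced from a polarity theorem ([2], Theorem 17). For completeness we show that the order can be reversed.

Identify measures with their $P$-densities. Let $L'$ be the linear span of $M_\Phi$, paired with $L$ by $E_P[fz]$. Let $\tau$ be a locally convex topology on $L$ with dual $L'$. Put

$$
C\triangleq(K-L^0_+)\cap L^\infty,\qquad (C_\Phi)^0\triangleq\{z\in L'\mid E_P[fz]\le0\text{ for all }f\in C_\Phi\}.
$$

The set $M_\Phi$ is convex, because $M_1$ and $\Phi$ are. It therefore generates the convex cone $co(M_\Phi)=\{\lambda q\mid\lambda\ge0,\ q\in M_\Phi\}$.

COROLLARY 3. *Suppose that $M_\Phi\neq\varnothing$.*

(a) *$C_\Phi=\{f\in L\mid E_Q[f]\le0\text{ for all }Q\in M_\Phi\}$. In particular, the infimum in (1) is attained when it is finite.*

(b) *$C_\Phi$ is the $\tau$-closure of $C$.*

(c) *If $\Phi(0)<+\infty$, then $(C_\Phi)^0=co(M_\Phi)$.*

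PROOF. (a) The inclusion $\subseteq$ was noted in Section 2.1. If $f$ belongs to the right-hand side, that section gives $f-1/n\in C_\Phi$ for all $n$. Since $f-1/n\to f$ in every $L^1(Q)$, we get $f\in C_\Phi$.

(b) By (a), $C_\Phi$ is $\tau$-closed and contains $C$. Conversely, take $f\in C_\Phi$ and $Q_1,\dots,Q_m\in M_\Phi$, and let $Q\in M_\Phi$ be their average. Each $g\in K$ is bounded below. So if $h\le g$, the truncation $(h\wedge n)\vee(-n)$ lies in $C$ for large $n$. Thus $C$ is $L^1(Q)$-dense in $K-L^1_+(Q)$, and some sequence in $C$ converges to $f$ in $L^1(Q)$. As $Q_i\le mQ$, it converges in each $L^1(Q_i)$. Hence $f$ lies in the $\sigma(L,L')$-closure of $C$.

To pass to an arbitrary $\tau$, recall that in a locally convex space the closure of a convex set equals its weak closure. This standard consequence of the Hahn–Banach theorem is used nowhere else.

(c) The inclusion $\supseteq$ follows from (a). Let $z\in(C_\Phi)^0$ be nonzero. Since $C_\Phi$ contains $-L^\infty_+$ and $K$, we have $z\ge0$ and, after normalization, $z\in M_1$. Since $z\in L'$ and $M_\Phi$ is convex, $z\le cq$ for some $c>0$ and $q\in M_\Phi$. By convexity, $\Phi^+(z)\le\Phi^+(0)+\Phi^+(cq)$, which is integrable by (2). Thus $z\in M_\Phi$. □

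**4. Comparison with the separation approach.** The proof in [2] uses an abstract price formula (Theorem 10), two propositions that identify a polar cone (Propositions 18 and 19), the bipolar theorem for $(L,L')$ and Frittelli's theorem (Theorem 20). In [6], the price formula is first proved for a weakly closed cone by means of the bipolar theorem. That cone is then identified with an intersection of $L^1(Q)$-closures by separation in $L^1(Q)$.

If only (1) is wanted, the dual system can be removed from these proofs, so the fair comparison is with the argument that remains. That argument imports two theorems, Hahn–Banach separation and $(L^1(Q))^*=L^\infty(Q)$. It must then show that the separating variable is nonnegative, that it can be normalized, and that the resulting measure has finite entropy. The last point is not a direct instance of (2), because the variable may vanish or approach zero. It calls for a further device, such as the hypothesis $\Phi(0)<+\infty$, the loss-entropy of [5, 6], or a mixture with $Q$.

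In Section 2, the two imported theorems are replaced by the estimates (3) and (4), and all three properties come from the single bound $\varepsilon\le\ell'\le1+\varepsilon$. A reader who takes the two theorems for granted will find the pruned separation argument about as long as ours. The simplification is that, at this length, the present proof is complete from elementary integration theory, with no separate treatment of $\Phi$ near zero.
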